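\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand\K{\operatorname{K}_0(\operatorname{Var}_k)}
\newcommand\G{\operatorname{K}^+_0(\operatorname{Var}_k)}

\begin{document}

\title{On cancellation for piecewise isomorphisms of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuber proved that two statements about varieties over an algebraically closed field are equivalent: varieties with equal classes in the Grothendieck ring are piecewise isomorphic, and birational self-maps extend to piecewise automorphisms. We give a short proof, valid over every field. It consists of one Noetherian induction on the variety to be cancelled and makes no use of dimension. We also give direct proofs of the two consequences that Kuber drew from these statements, namely the freeness of the Grothendieck group and the description of the associated graded ring.
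\end{abstract}

\maketitle

\section{Introduction}
Fix a field $k$. By a variety we mean a $k$-scheme of finite type which is separated and reduced; it may be reducible or empty. The Grothendieck group $\G$ has a generator $[X]$ for each isomorphism class of varieties, and a relation
\begin{equation}\label{scissor}
[X]=[C]+[X\setminus C]
\end{equation}
for each closed subvariety $C$ of a variety $X$. The rule $[X][Y]=[(X\times_kY)_{\mathrm{red}}]$ turns it into the Grothendieck ring $\K$.

A \textbf{piecewise isomorphism} $X\to Y$ is given by finite partitions $X=\bigsqcup_iX_i$ and $Y=\bigsqcup_iY_i$ into locally closed subvarieties, together with isomorphisms $X_i\to Y_i$. Refining the partitions is not considered to change it. We write $X\doteqdot Y$ when one exists. The following question is due to Larsen and Lunts.

\begin{que}[{\cite[Question~1.2]{LL}}]\label{LLQ}
Does the equality $[X]=[Y]$ in $\K$ force $X\doteqdot Y$?
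\end{que}

Gromov \cite[\S3.G$'''$]{Gro} had asked how two subvarieties of a variety are related when their complements are isomorphic. Lamy and Sebag turned his question into a conjecture in characteristic $0$, which we state for the given field $k$.

\begin{conj}[see {\cite[Conjecture~1]{LamSeb}}]\label{GG}
Every birational self-map of a variety extends to a piecewise automorphism of that variety.
\end{conj}

A positive answer to Question \ref{LLQ} easily yields the conjecture \cite{LamSeb}. The main theorem of Kuber's paper \cite[Theorem~3.4]{Kub} is the converse for algebraically closed $k$. We reprove it, for every $k$, in Theorem \ref{main}.

Kuber starts from a piecewise isomorphism $X\sqcup Z\to Y\sqcup Z$. When $Z$ has the largest dimension of the three, he matches the top-dimensional components of the two sides by an induction on a permutation \cite[Proposition~3.2]{Kub}. A second induction shows that $X$ and $Y$ have equal dimensions and equally many top-dimensional components \cite[Corollary~3.3]{Kub}. A third one cuts down $Z$ and the pair $X,Y$ in turn. Later approaches are also organized by dimension. Zakharevich \cite[Theorem~B and \S3]{Zak} relates the two problems, over any field, through the spectral sequence of the dimension filtration on a $K$-theory spectrum. Lin and Shinder \cite[\S2]{LinSh} construct an invariant of birational maps which describes the kernels of the maps between Grothendieck groups truncated by dimension.

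Our proof leaves $X$ and $Y$ untouched. We correct the piecewise isomorphism so that it is the identity on some nonempty open subset of $Z$, and we delete that subset. Since $Z$ is Noetherian, this cannot go on forever. The point is that the correction is possible wherever the open subset is sent, even if its image is nowhere dense. There are thus no dimensions to compare and no components to count or match.

The ingredients have precedents. The two cases of Proposition \ref{local} correspond to the two cases in the proof of \cite[Proposition~3.2]{Kub}. The second of them is the transposition with which one cancels a point from a bijection of sets; such transpositions are also standard in topological full groups. Cancelling by extending a partial map to an automorphism and passing to complements is familiar for Boolean inverse monoids \cite[Proposition~2.3]{Weh}. What we add is the observation that it is enough to extend the map near one generic point of $Z$, whatever the dimensions involved.

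In Theorems \ref{free} and \ref{graded} we recover the two structural results of \cite{Kub}. Although Question \ref{LLQ} has a positive answer in special cases \cite{LS}, counterexamples are now known. We use none of them. They are discussed in Section \ref{remarks}, where we also record an unconditional form of our argument.

\textbf{Conventions:} The field $k$ is arbitrary, except in Section \ref{gr}. A subvariety is a locally closed subset with its reduced structure, and a bar denotes closure.

\section{The monoid of varieties up to piecewise isomorphism}
A piecewise isomorphism $f:X\to Y$, with pieces $X_i\to Y_i$, induces a bijection on points. We use three immediate consequences of the definition.
\begin{itemize}
\item[(a)] Piecewise isomorphisms can be inverted and composed. To compose, intersect the two partitions of the middle variety.
\item[(b)] If $f$ maps a subvariety $A$ onto a subvariety $B$, then $A\doteqdot B$, with pieces $A\cap X_i\to B\cap Y_i$.
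\item[(c)] Every irreducible subvariety $A\subseteq X$ has a dense open subset which $f$ maps isomorphically onto a subvariety of $Y$. Take $A\cap X_i$, where $X_i$ contains the generic point of $A$.
\end{itemize}

The classes of varieties under $\doteqdot$ form a commutative monoid $\mathcal S_k$, with disjoint union as addition. The following standard fact (compare \cite[Proposition~2.1]{Kub}) reduces Question \ref{LLQ} to cancellation in $\mathcal S_k$.

\begin{pro}\label{stable}
If $[X]=[Y]$ in $\K$, then $X\sqcup Z\doteqdot Y\sqcup Z$ for some variety $Z$.
\end{pro}

\begin{proof}
The relations \eqref{scissor} hold in $\mathcal S_k$. Sending each variety to its class therefore defines a homomorphism from $\G$ to the group completion of $\mathcal S_k$. Two elements $x,y$ of a commutative monoid become equal in its group completion exactly when $x+z=y+z$ for some element $z$ of the monoid.
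\end{proof}

\section{Question \ref{LLQ} is equivalent to Conjecture \ref{GG}}
Say that an irreducible variety $T$ has the \textbf{extension property} if every birational self-map of $T$ agrees, on some dense open subset, with a piecewise automorphism of $T$.

\begin{pro}\label{local}
Let $f:U\to V$ be an isomorphism between irreducible subvarieties of a variety $W$, and suppose that $\overline U$ has the extension property. Then some piecewise automorphism $g$ of $W$ agrees with $f$ on a nonempty open subset $U'$ of $U$.
\end{pro}

\begin{proof}
\textbf{Case I:} $\overline U=\overline V$. Then $f$ is a birational self-map of $\overline U$. Define $g$ on $\overline U$ by the extension property, and let it be the identity on $W\setminus\overline U$.

\textbf{Case II:} $\overline U\neq\overline V$. Then at least one of the open subsets $U\setminus\overline V$ and $f^{-1}(V\setminus\overline U)$ of $U$ is nonempty. Call it $U'$. With either choice, $U'$ and $f(U')$ are disjoint. Let $g$ be $f$ on $U'$, $f^{-1}$ on $f(U')$, and the identity on the rest of $W$. This rest is constructible, so it has a finite partition into subvarieties.
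\end{proof}

Conjecture \ref{GG} may be read as asking to extend a given isomorphism between dense open subsets, or only some restriction of it. It may also be posed for all varieties or only for irreducible ones. Each reading lies between conditions (ii) and (iii) below, so the theorem covers them all.

\begin{theorem}\label{main}
For any field $k$, the following are equivalent.
\begin{itemize}
\item[(i)] Any two varieties with the same class in $\K$ are piecewise isomorphic.
\item[(ii)] Every isomorphism between two open subvarieties of a variety $X$ is the restriction of a piecewise automorphism of $X$.
\item[(iii)] Every irreducible variety has the extension property.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\phi:U\to V$ be such an isomorphism. By \eqref{scissor} we have $[X\setminus U]=[X\setminus V]$, so there is a piecewise isomorphism $X\setminus U\to X\setminus V$. Adjoin $\phi$ to it as one more piece.

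(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $[X]=[Y]$. By Proposition \ref{stable}, $X\sqcup Z\doteqdot Y\sqcup Z$ for some $Z$. As $Z$ is Noetherian, we may replace it by a closed subvariety which is minimal with this property. We claim that $Z$ is then empty.

Suppose not, and let $f:X\sqcup Z\to Y\sqcup Z$ be a piecewise isomorphism. Choose a nonempty irreducible open subset $U\subseteq Z$. By (c) we may shrink it so that $f$ maps it isomorphically onto a subvariety $f(U)$. Both $U$ and $f(U)$ are subvarieties of $Y\sqcup Z$. Proposition \ref{local} thus gives a piecewise automorphism $g$ of $Y\sqcup Z$ which agrees with $f$ on a nonempty open subset $U'\subseteq U$. Now
\[
g^{-1}\circ f:X\sqcup Z\longrightarrow Y\sqcup Z
\]
is the identity on $U'$, so it maps the complement of $U'$ onto the complement of $U'$. By (b),
\[
X\sqcup(Z\setminus U')\doteqdot Y\sqcup(Z\setminus U'),
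\]
contrary to the minimality of $Z$. Hence $Z=\emptyset$ and $X\doteqdot Y$.
\end{proof}

\section{A basis for $\G$ under Conjecture \ref{GG}}
Choose one irreducible variety in each birational equivalence class. Let $\mathfrak M$ be the set of the chosen varieties and $\mathfrak M_n$ the set of those of dimension $n$. Let $F_n\subseteq\G$ be the subgroup generated by the classes of varieties of dimension at most $n$, with $F_{-1}=0$.

Kuber obtains the next result by constructing a map $\G\to\mathbb Z[\mathfrak M]$ one dimension at a time and checking that it is independent of all choices. The map in the opposite direction needs no construction, so we work with that one.

\begin{theorem}[compare {\cite[Theorem~4.1]{Kub}}]\label{free}
Assume that the conditions of Theorem \ref{main} hold over $k$. Then $A\mapsto[A]$ defines a group isomorphism $\mathbb Z[\mathfrak M]\to\G$, which carries $\mathbb Z[\mathfrak M_0\sqcup\dots\sqcup\mathfrak M_n]$ onto $F_n$ for each $n$.
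\end{theorem}

\begin{proof}
Let $\dim X\leq n$. Choose disjoint irreducible open subsets $U_i\subseteq X$, one in each $n$-dimensional component, so small that $U_i$ is isomorphic to an open subset $V_i$ of some $A_i\in\mathfrak M_n$. Then
\begin{equation}\label{leading}
[X]-\sum_i[A_i]=\Big[X\setminus\bigcup_iU_i\Big]-\sum_i[A_i\setminus V_i]\in F_{n-1}.
\end{equation}
By induction on $n$, the classes of the members of $\mathfrak M_0\sqcup\dots\sqcup\mathfrak M_n$ generate $F_n$. In particular the map is surjective.

A nonzero element of the kernel would give an equality
\[
[A_1\sqcup\dots\sqcup A_r]=[B_1\sqcup\dots\sqcup B_s],\qquad r+s>0,
\]
where the $A_i$ and $B_j$ lie in $\mathfrak M$, repetitions are allowed, and no $A_i$ equals any $B_j$. By symmetry, let $A_1$ have the largest dimension among all of them. The two disjoint unions are piecewise isomorphic by hypothesis. By (c), a dense open subset of $A_1$ is isomorphic to a subvariety of some $B_j$. Since $\dim B_j\leq\dim A_1$, this subvariety is dense in $B_j$, and therefore open. Thus $A_1$ is birational to $B_j$, which gives the contradiction $A_1=B_j$.
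\end{proof}

\section{The graded ring of the dimension filtration}\label{gr}
In this section $k$ is algebraically closed, so that a product of irreducible varieties is an irreducible variety. Their birational equivalence classes then form a monoid $\mathfrak B$. Since $F_mF_n\subseteq F_{m+n}$, the group $\mathfrak G=\bigoplus_{n\geq0}F_n/F_{n-1}$ is a graded ring.

\begin{theorem}[{\cite[Theorem~5.1]{Kub}}]\label{graded}
If the conditions of Theorem \ref{main} hold over $k$, then $\mathfrak G$ is isomorphic to the monoid ring $\mathbb Z[\mathfrak B]$, graded by dimension.
\end{theorem}

\begin{proof}
The deduction is as in \cite{Kub}. Send an irreducible variety $A$ of dimension $n$ to $[A]+F_{n-1}\in F_n/F_{n-1}$. By \eqref{leading}, the image depends only on the birational class of $A$. The resulting additive map $\mathbb Z[\mathfrak B]\to\mathfrak G$ takes a basis to a basis by Theorem \ref{free}. It is a ring homomorphism because $[A\times_kB]=[A][B]$ and dimensions add in products.
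\end{proof}

\section{Further remarks}\label{remarks}
Borisov \cite{Bor} answered Question \ref{LLQ} in the negative over $\mathbb C$. Over every infinite field and for every $n\geq5$, Lin and Shinder \cite{LinSh} found birational self-maps of $\mathbb P^n$ on which their invariant is nonzero, and such maps do not extend to piecewise automorphisms. Hence all three conditions of Theorem \ref{main} fail over infinite fields. This formally implies their equivalence over those fields, but only by way of substantial geometric constructions. In characteristic $0$, a recent preprint of Becerra and Lupercio \cite{BL} exhibits torsion in $\G$, so the hypothesis of Theorem \ref{free} is needed even for freeness.

Our argument retains its content in spite of these examples, because it uses the extension property only inside $Z$. Call a variety $Z$ \textbf{cancellable} if $X\sqcup Z\doteqdot Y\sqcup Z$ implies $X\doteqdot Y$ for all varieties $X$ and $Y$.

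\begin{pro}
Over any field, a variety $Z$ is cancellable if and only if each of its irreducible closed subvarieties has the extension property.
\end{pro}

\begin{proof}
In the proof of (iii)$\Rightarrow$(i), the extension property is applied only to $\overline U$, which is an irreducible closed subvariety of the original $Z$. This gives sufficiency.

Conversely, let $Z$ be cancellable, let $T\subseteq Z$ be closed and irreducible, and let $\phi:U\to V$ be an isomorphism between dense open subsets of $T$. Then
\[
(T\setminus U)\sqcup U\doteqdot T\doteqdot(T\setminus V)\sqcup U.
\]
Adding $(T\setminus U)\sqcup(Z\setminus T)$ to both ends gives $(T\setminus U)\sqcup Z\doteqdot(T\setminus V)\sqcup Z$. So there is a piecewise isomorphism $T\setminus U\to T\setminus V$, and together with $\phi$ it forms a piecewise automorphism of $T$.
\end{proof}

\end{document}
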